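# Sliding Windows with Limited Classical and Quantum Storage

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the time $T$ and space $S$ needed to compute a frequency moment $F_k$ exactly in each of the $n$ windows of length $n$ of a string in $[n]^{2n-1}$. Beame, Clifford and Machmouchi proved the classical bound $T\cdot S\in\Omega(n^2)$ for every $k\neq1$. We strengthen their theorem as follows.

- For $k\ge2$ we raise the bound to $T\cdot S\in\Omega(n^2\log(n/S))$ and give a deterministic branching program that matches it up to a constant factor. For $k=0$ we show that no such improvement exists, by giving a randomized branching program with $T\cdot S\in O(n^2)$.
- For $k\ge2$ we prove that $T\cdot S\in\Omega(n^2)$ holds even for quantum algorithms.
- For $F_0$ and $F_0\bmod2$ we prove the quantum bound $T^2\cdot S\in\Omega(n^3)$, which is optimal up to polylogarithmic factors.
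- The last argument also gives $T^2\cdot S\in\Omega(n^3)$ for the sliding-window median and for sorting, by quantum algorithms that may choose their output order adaptively. The best previous bound for sorting in this model was $T\in\tilde\Omega(n^{4/3}/S^{1/3})$.

## 1 Introduction

When a statistic is needed for every window of a long sequence, consecutive instances share all but one of their inputs. An algorithm with enough memory can exploit this overlap by updating a table of frequencies. How much of that saving survives when memory is scarce?

Beame, Clifford and Machmouchi [BCM12, BCM13] answered this for frequency moments up to logarithmic factors. Write $f^{\boxplus n}$ for the sliding-window version of $f$. Their main theorem says that randomized branching programs for $F_k^{\boxplus n}$, $k\ne1$, or for $(F_0\bmod2)^{\boxplus n}$ require $T\cdot S\in\Omega(n^2)$. They also gave a classical algorithm with $T\cdot S\in O(n^2\log^2n)$ and, for $F_0$ only, a quantum algorithm with $T\in O(n^{3/2}\log^{3/2}n/\sqrt S)$ for $\log^3n\le S\le n/\log n$ [BCM13, Theorem 3.11]. We know of no later improvement to the lower bound, and of no quantum time-space lower bound for these problems.

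We determine the classical tradeoffs up to constant factors and the quantum tradeoffs up to polylogarithmic factors. In both settings $F_0$ turns out to be easier than the higher moments. The table lists bounds on $T$, omitting constant factors. The theorems give the ranges of $S$.

| Problem | Model | Previous lower bound | Our lower bound | Upper bound |
|---|---|---|---|---|
| $F_k^{\boxplus n}$, $k\ge2$ | classical | $n^2/S$ | $n^2\log(n/S)/S$ (Thm 2.1) | $n^2\log(n/S)/S$ (Thm 2.5) |
| $F_0^{\boxplus n}$ | classical | $n^2/S$ | unchanged | $n^2/S$ (Thm 2.6) |
| $F_k^{\boxplus n}$, $k\ge2$ | quantum | – | $n^2/S$ (Thm 3.1) | $n^2\log(n/S)/S$ (Thm 2.5) |
| $F_0^{\boxplus n}$ | quantum | – | $n^{3/2}/\sqrt S$ (Thm 3.2) | $\tilde O(n^{3/2}/\sqrt S)$ [BCM13] |
| Sorting | quantum | $\frac{n^{4/3}\log\log n}{S^{1/3}\log n}$ | $n^{3/2}/\sqrt S$ (Thm 4.1) | $\tilde O(n^{3/2}/\sqrt S)$ [Kla03] |

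Our lower bounds hold for success probability as small as $2^{-S}$, and they place no restriction on when, or in what order, outputs are produced. They use tailored input distributions, whereas the bound of [BCM12] holds for the uniform one. Our upper bounds are for branching programs, so they count only queries. A factor of $\log(n/S)$ remains open in the quantum case for $k\ge2$.

The main difficulty is that an algorithm can pick the outputs it finds easiest. For classical algorithms we arrange that different outputs depend on nearly disjoint sets of frequencies, each with $\Omega(\log(n/S))$ bits of uncertainty. For quantum algorithms and $k\ge2$ we use only $O(S)$ symbols, and let them enter the window along a random walk. Transience of three-dimensional walks then makes every large set of outputs informative. For $F_0$ and sorting we draw frequencies from a distribution that has constant mean, but whose even and odd parts share about $\sqrt{n/S}$ moments. Every symbol the algorithm might pick then has a hard instance planted in it, while the total input length stays linear.

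**Related work.** We use the layering method of Borodin and Cook [BC82], in the randomized form of Abrahamson [Abr91] and the quantum form of Klauck, Špalek and de Wolf [KŠW07], which builds on [Aar05]. The bound $T^2\cdot S\in\Omega(n^3)$ for quantum sorting was proved in [KŠW07, HM23, BK23] for algorithms whose output schedule is fixed in advance. Beame, Holman and Kornerup [BHK26] recently gave the first bound without that restriction, shown in the table, for inputs from $[n^2]$. Quantum tradeoffs for matrix problems appear in [AŠW09, BKW24].

Our quantum proofs use the polynomial method [BBC+01] and Ambainis's symmetrization over frequencies [Amb05]. The distributions in Appendix A are variants of the dual polynomials of Špalek [Špa08] and of Bun and Thaler [BT15], and taking their products is the idea behind dual block composition [She13, SZ09]. Bun, Kothari and Thaler [BKT18] use rapidly decaying dual polynomials for image size testing. Moment matching is also the basis of recent query lower bounds of Kayal, Magniez, Sen and Szabó [KMSS26]. The last step in the proof of Theorem 3.1 is a list-decoding direct product bound, of the kind proved for all Boolean functions by Beame, Kornerup and Whitmeyer [BKW26]. We prove the case we need directly. The repeated hashing in Theorem 2.6 is borrowed from protocols for set disjointness and intersection [HW07, BCK+14].

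**Organization.** The rest of this section fixes the models and states the layering lemma. Section 2 contains the classical bounds and Section 3 the quantum bounds. Section 4 treats sorting and the median. Appendix A constructs the moment-matched distributions.

**Sliding windows and frequency moments.** If symbol $a$ occurs $f_a$ times in a string, then $F_k=\sum_{a:f_a>0}f_a^k$. For $x\in[n]^{2n-1}$, the $i$th window is $W_i=x_i\ldots x_{i+n-1}$, and $f^{\boxplus n}(x)$ has outputs $y_i=f(W_i)$ for $i\in[n]$. We give symbols convenient names, such as $a^+$, $a^-$ and $\#$, and identify them with distinct elements of $[n]$. For $k\ge2$ the function
$$\Delta(f)=(f+1)^k-f^k$$
is strictly increasing on the nonnegative integers. Logarithms are base 2, and $H$ is the binary entropy function.

**Branching programs.** A branching program is a directed acyclic graph with a source node. Each non-sink node queries an input position and has one outgoing edge per symbol. Edges may carry *assignments* of values to outputs. The time is the length of the longest path, and space $S$ means at most $2^S$ nodes. A randomized program is a distribution over such programs. Lower bounds in this model apply to RAMs with read-only input and write-only output.

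**Quantum algorithms.** A quantum algorithm with space $S$ acts on $S$ qubits. It alternates between queries $|i,c\rangle\mapsto|i,c+x_i\rangle$, with addition modulo the alphabet size, and arbitrary input-independent quantum operations. These operations may include measurements, and each may emit a set of assignments to write-only memory. The time is the number of queries. This includes the fully general model of [HM23, BHK26].

In either model a run *succeeds* if it assigns every output and all its assignments are correct. An algorithm computes a function with probability $p$ if it succeeds with probability at least $p$ on every input.

**Layers.** In all lower bounds, $n$ is sufficiently large and $S$ is an integer with $\log n\le S\le\delta n$, where $\delta>0$ is a sufficiently small absolute constant.

**Lemma 1.1.** *Let $q\ge1$ and $1\le r\le m\le n$. Let $\mu$ be an input distribution, and for each $x$ in its support let $G(x)$ be a set of at least $m$ output indices. Say that an algorithm* scores *on $x$ if all its assignments are correct and they cover at least $r$ indices of $G(x)$.*

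*Suppose that every decision tree (respectively, quantum algorithm of unbounded space) making at most $q$ queries scores with probability at most $2^{-4S}$ for $x\sim\mu$. Then every randomized branching program (respectively, quantum algorithm) that has space $S$ and computes the function with probability $2^{-S}$ has $T>qm/(2r)$.*

*Proof.* Otherwise $T\le q\lfloor m/r\rfloor$. In the classical case, fix the random choices to maximize success under $\mu$. Cut the computation into $\lfloor m/r\rfloor$ layers of at most $q$ queries. In a successful run some layer scores.

A classical layer starts at one of at most $2^S$ nodes. A quantum layer starts in a state $\rho_x\preceq I$, so its probability of scoring is at most $2^S$ times what it would be from the input-independent state $I/2^S$. In both cases the success probability is at most $n2^S2^{-4S}<2^{-S}$, a contradiction. ∎

## 2 Frequency Moments over Sliding Windows

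We first prove the sharper classical lower bound and then give matching algorithms.

### 2.1 An optimal sequential lower bound for $F_k^{\boxplus n}$, $k\ge2$

**Theorem 2.1.** *Let $k\ge2$ and $\log n\le S\le\delta n$. Every randomized branching program with time $T$ and space $S$ that computes $F_k^{\boxplus n}$ with probability $2^{-S}$ satisfies $T\cdot S\in\Omega(n^2\log(n/S))$.*

We use the standard estimate
$$2^{-N}\binom N{\lfloor N/2\rfloor}\le(N+1)^{-1/2}\tag{1}$$
together with the following averaged form of its right-hand side.

**Lemma 2.2.** *Throw $N\ge1$ balls independently into bins. Suppose that each of $\rho$ specified bins has probability $\theta$, and let $N_1,\ldots,N_\rho$ be their loads. Then $\mathbb E\prod_i(N_i+1)^{-1/2}\le(\theta N)^{-\rho/2}$.*

*Proof.* Absorb the factors $1/(N_i+1)$ into the multinomial coefficients. This shows that $\mathbb E\prod_i(N_i+1)^{-1}$ equals $\theta^{-\rho}N!/(N+\rho)!$ times the probability that $N+\rho$ balls leave no specified bin empty. This is at most $(\theta N)^{-\rho}$. Now apply Jensen's inequality. ∎

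*Proof of Theorem 2.1.* Set
$$r=4\left\lceil\frac{32S}{\log(n/S)}\right\rceil,\qquad d=\lceil\sqrt{nr}\,\rceil,\qquad m=\lfloor n/16\rfloor,\qquad q=\lfloor n/4\rfloor.$$
Since $S\ge\log n$ and $\delta$ is small, $r\le132S/\log(n/S)\le S$.

**Lemma 2.3.** *There are tuples $\Gamma_1,\ldots,\Gamma_m\in[d]^4$ such that any $r$ of them together contain more than $r$ distinct elements.*

*Proof.* Choose all entries independently and uniformly. The probability that some $r$ tuples lie inside some $r$-element set is at most
$$\binom dr\binom mr\left(\frac rd\right)^{4r}\le\left(\frac{e^2nr^2}{d^3}\right)^r\le\left(e^2\sqrt{r/n}\right)^r<1.\qquad∎$$

**The input distribution.** The symbols are $\#$ and $a^+,a^-$ for $a\in[d]$. Let $\Gamma_j^+$ be $\Gamma_j$ with a plus sign on each entry. The input is
$$x=(\#^4\,\Gamma_1^+\cdots\#^4\,\Gamma_m^+)\ \ w\ \ (\Gamma_1^+\,\#^4\cdots\Gamma_m^+\,\#^4)\ \ \#\cdots\#,$$
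where $w$ consists of $n-8m$ independent uniform choices from the $2d$ signed symbols. Thus $W_1$ ends exactly where $w$ ends.

After $8(j-1)$ shifts the window holds the same multiset as $W_1$. Four more shifts replace $\#^4$ by $\Gamma_j^+$. Let $f_a$ be the frequency of $a^+$ in $W_1$, and let $e_{j,a}$ be the multiplicity of $a$ in $\Gamma_j$. Then
$$Y_j:=y_{8j-3}=y_1+(4m-4)^k-(4m)^k+\sum_{a\in[d]}\left[(f_a+e_{j,a})^k-f_a^k\right].\tag{2}$$
The $a$th summand vanishes if $a$ is not in $\Gamma_j$, and is strictly increasing in $f_a$ otherwise.

**Lemma 2.4.** *Let $\pi$ be a path of a decision tree that makes at most $q$ queries and assigns at least $r$ of the outputs $Y_j$. Conditioned on $x$ following $\pi$, these assignments are all correct with probability at most $2^{-4S}$.*

*Proof.* Go through the tuples of the assigned outputs, keeping a tuple whenever it contains an element not seen before. By Lemma 2.3 more than $\rho=r/4$ tuples are kept. Hence there are assigned indices $j_0,\ldots,j_\rho$ and a set $B=\{a_1,\ldots,a_\rho\}$ such that $a_i$ lies in $\Gamma_{j_i}$ but in none of $\Gamma_{j_0},\ldots,\Gamma_{j_{i-1}}$.

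Suppose that $f_a$ is fixed for all $a\notin B$. By (2), $Y_{j_i}-Y_{j_0}$ then depends only on $f_{a_1},\ldots,f_{a_i}$ and is strictly increasing in $f_{a_i}$. So at most one vector $(f_a)_{a\in B}$ agrees with the assignments on $\pi$.

The path leaves $N\ge n/4$ positions of $w$ unread, and their symbols remain independent and uniform. Reveal the index $a$ at each of them, and let $N_a$ count those with index $a$. Also reveal the signs at the positions whose index is outside $B$. This fixes $f_a$ for $a\notin B$. The remaining $f_a$ are independent shifts of $\mathrm{Bin}(N_a,1/2)$ variables. By (1) and Lemma 2.2, the assignments are correct with probability at most
$$\mathbb E\prod_{a\in B}(N_a+1)^{-1/2}\le\left(\frac{4d}n\right)^{r/8}.$$
For small $\delta$ we have $4d/n\le8\sqrt{S/n}\le(S/n)^{1/4}$. The probability is therefore at most $(S/n)^{r/32}\le2^{-4S}$. ∎

**Completing the proof.** Average Lemma 2.4 over paths, and apply Lemma 1.1 with $G(x)=\{8j-3:j\in[m]\}$. This gives $T>qm/(2r)\in\Omega(n^2\log(n/S)/S)$. ∎

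### 2.2 Optimal algorithms for $F_k^{\boxplus n}$ and $F_0^{\boxplus n}$

Both algorithms follow [BCM12] in handling shifts of the window in groups. To avoid treating $y_1$ separately, let the window start empty, to the left of the input. It then makes $2n-1$ shifts, each adding one symbol and removing at most one.

**Theorem 2.5.** *For every fixed $k\ge0$ there is a constant $c$ such that, for $c\log n\le S\le n/2$, a deterministic branching program computes $F_k^{\boxplus n}$ with space $S$ and time $O(n^2\log(n/S)/S)$.*

*Proof.* Use groups of $b$ shifts. For each group, read and store the set $U$ of at most $2b$ symbols that enter or leave. Scan the current window to count the occurrences of each member of $U$. Then perform the shifts, rereading the entering and leaving symbols and updating the counts and the value of $F_k$. Each group costs $O(n)$ queries.

There are at most $\sum_{j\le2b}\binom nj$ choices of $U$. The counts sum to at most $n$, so there are at most $\binom{n+2b}{2b}$ count vectors. The space is thus $O(b\log(n/b)+\log n)$. Take $b=\lfloor\gamma S/\log(n/S)\rfloor$ for a small constant $\gamma$. If $c$ is large, then $b\ge1$ and the space is at most $S$. The time is $O(n^2/b)$. ∎

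For $F_0$ we can avoid storing either the symbols or their counts.

**Theorem 2.6.** *There is a constant $c$ such that, for $c\log n\le S\le n/\log n$, a randomized branching program computes $F_0^{\boxplus n}$ with probability $2/3$ using space $S$ and time $O(n^2/S)$.*

*Proof.* Use groups of $b=\lfloor\gamma S\rfloor\ge\log n$ shifts, for a small constant $\gamma$. In one group, let $A$ be the set of at most $2b$ positions that enter or leave. Let $B$ be the set of positions that stay in the window throughout.

The change in $F_0$ at a shift is determined by whether the entering and leaving symbols occur in the overlap of the two windows. That overlap consists of $B$ and a known part of $A$. The tests against $A$ cost $O(b\log n)$ queries and $O(b)$ bits in total, by holding $\lfloor b/\log n\rfloor$ symbols at a time and scanning $A$. It remains to mark those positions of $A$ whose symbols occur in $B$.

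Order $B$ at random and cut it into chunks of $b$ positions, the last possibly smaller. For each chunk in turn, call its positions and the unmarked positions of $A$ *live*, and repeat the following round $\lceil4\log n\rceil$ times.

1. Choose a fresh uniformly random function $h:[n]\to[4b]$.
2. Read the live positions. Record two bitmaps of hash values, one for $A$ and one for the chunk.
3. Read the live positions again, and kill those whose hash value is missing from either bitmap.

After the last round, mark the surviving positions of $A$. This takes $O(b)$ bits, since the random choices are part of the program.

Call a live position *matched* if, at the start of the chunk, its symbol also occurs at a live position on the other side. Matched positions always survive. An unmatched position survives each round with conditional probability at most $1/2$. So unmatched positions cost $O(b)$ expected queries per chunk. A union bound over $O(n^2)$ events shows that the probability of any wrong mark in the whole computation is $O(n^{-2})$.

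We now count matched positions. A position of $A$ is matched for at most one chunk. A position of $B$ holding $v$ is matched only if $v$ occurs in $A$ and no earlier chunk contains $v$. If $v$ occurs $f\ge1$ times in $B$, the expected number of copies in the first chunk containing $v$ is at most
$$f\sum_{0\le j<|B|/b}\frac b{|B|}\left(1-\frac{jb}{|B|}\right)^{f-1}\le\frac{fb}{|B|}+f\int_0^1(1-\tau)^{f-1}d\tau=\frac{fb}{|B|}+1.$$
Summing over the at most $2b$ symbols of $A$ gives at most $3b$. Matched positions therefore cost $O(b\log n)$ expected queries per group.

The expected total time is $O((n/b)(n+b\log n))=O(n^2/S)$. Stopping at ten times this bound adds at most $1/10$ to the error. ∎

## 3 Quantum Algorithms Find $F_0$ Easier than $F_k$

This section proves two bounds. The first rules out any analogue, for higher moments, of the polynomial quantum speedup for $F_0$ in [BCM13]. The second shows that this speedup is essentially optimal.

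**Theorem 3.1.** *Let $k\ge2$ and $\log n\le S\le\delta n$. Every quantum algorithm with time $T$ and space $S$ that computes $F_k^{\boxplus n}$ with probability $2^{-S}$ satisfies $T\cdot S\in\Omega(n^2)$. This holds even if the input contains only $O(S)$ distinct symbols.*

**Theorem 3.2.** *Let $\log n\le S\le\delta n$. Every quantum algorithm with time $T$ and space $S$ that computes $F_0^{\boxplus n}$ or $(F_0\bmod2)^{\boxplus n}$ with probability $2^{-S}$ satisfies $T^2\cdot S\in\Omega(n^3)$.*

### 3.1 Polynomials and matching moments

Our inputs will be fixed outside a set of $N$ positions called the *core*. The core will hold a uniformly random arrangement of a multiset. The *outcome* $\omega$ of an algorithm is the set of assignments it produces.

**Lemma 3.3** ([BBC+01, Amb05]). *For a quantum algorithm making at most $q$ queries, the probability of each outcome is a polynomial of total degree at most $2q$ in the frequencies of the core.*

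*Proof.* Fix a sequence of measurement results. The entries of the corresponding unnormalized density matrix are polynomials in the indicators $\mathbf 1[x_i=a]$. Input-independent operations are linear, and a query raises the degree by at most 2.

Consider a monomial that prescribes symbols at $e$ distinct core positions, with $e_a$ of them equal to $a$. Its expectation is $\prod_a(f_a)_{e_a}/(N)_e$, where $(f)_e$ is the falling factorial. This has degree $e$ in the frequencies. ∎

Call two finitely supported distributions $\nu_0,\nu_1$ on the integers *$D$-matched* if their moments of every order less than $D$ agree.

**Lemma 3.4.** *Let $\nu_0,\nu_1$ be $D$-matched and let $0<\gamma\le1/2$. Let $p(s_1,\ldots,s_r)$ be a polynomial of total degree at most $\gamma rD$ that is nonnegative whenever every $s_a$ lies in the support of $\nu_0$ or $\nu_1$. For $z\in\{0,1\}^r$ put $P(z)=\mathbb E\,p(s)$, where $s_a\sim\nu_{z_a}$ independently. Then*
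$$\max_zP(z)\le2^{H(\gamma)r}\,\mathbb E_zP(z),$$
*where the expectation is over uniform $z$.*

*Proof.* The expectation of a monomial depends on $z_a$ only if the exponent of $s_a$ is at least $D$. So $P$ has degree at most $\gamma r$, and hence at most $2^{H(\gamma)r}$ nonzero Fourier coefficients. Since $P\ge0$, each has absolute value at most $\mathbb E_zP(z)$. ∎

### 3.2 A quadratic quantum lower bound for $F_k^{\boxplus n}$, $k\ge2$

The following lemma, proved in Appendix A, lets us hide a bit in the choice between two adjacent frequencies.

**Lemma 3.5.** *Let $D\ge1$ and $L=201(2D-1)=2t+1$. There are $D$-matched distributions $\nu_0,\nu_1$ on $\{0,\ldots,L\}$ with $\nu_0(t)\ge2^{-1/24}$ and $\nu_1(t+1)\ge2^{-1/24}$.*

*Proof of Theorem 3.1.* Set
$$d=48S,\quad r=400d,\quad m=\lfloor n/6\rfloor,\quad D=\lfloor n/(804d)\rfloor,\quad q=\lfloor dD/500\rfloor,$$
and take $L$ and $t$ from Lemma 3.5. For small $\delta$ we have $D\ge1$, $r\le m$, $dL\le n/2$ and $q\in\Omega(n)$.

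**The input distribution.** The symbols are again $\#$ and $a^+,a^-$ for $a\in[d]$. The input is
$$x=\#^{n-dL}\ \ w\ \ u\ \ \#\cdots\#.$$
Here $u$ is a fixed string of $3m$ signed symbols, chosen below. The core $w$ contains $s_a$ copies of $a^+$ and $L-s_a$ copies of $a^-$ for each $a$. In the hard distribution, $s_a=t+z_a$ for a uniform $z\in\{0,1\}^d$.

For $i\in[m]$, write $Y_i(z)$ for the output $y_{3i+1}$. Its window consists of $w$, the first $3i$ symbols of $u$, and a fixed number of copies of $\#$. Let $c_i(\sigma)$ count the symbol $\sigma$ in that prefix of $u$. Then $Y_i(z)-Y_i(z')=X_i(z-z')$, where
$$X_i(v)=\sum_{a\in[d]}v_a\left[\Delta(t+c_i(a^+))-\Delta(t+c_i(a^-))\right].\tag{3}$$

**Every large set of outputs is informative.**

**Lemma 3.6.** *There is a string $u$ such that, for every $I\subseteq[m]$ with $|I|\ge r$, any values prescribed for $(Y_i)_{i\in I}$ are attained by at most $2^{5d/6}$ vectors $z$.*

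*Proof.* Partition $[d]$ into sets $B_1,B_2,B_3$ of size $h=d/3$. Build $u$ from $m$ triples. The $j$th symbol of each triple has a uniform index in $B_j$ and a uniform sign, with all choices independent.

Call $v\in\{0,\pm1\}^d$ *$j$-wide* if it is supported on $B_j$ and has more than $h/10$ nonzero entries. Fix $j$-wide vectors $v^j$ for $j=1,2,3$, and let
$$Z=\{i\in[m]:X_i(v^1)=X_i(v^2)=X_i(v^3)=0\}.$$

Condition on the first $i$ triples, and let $1\le g\le m-i$. The three values $X_{i+g}(v^j)$ are independent, since they depend on different slots of the triples.

Fix $j$ and reveal the indices of the next $g$ symbols in slot $j$. Suppose that $N'$ of them lie in the support of $v^j$. By (3), changing one of their signs from $-$ to $+$ strictly increases $X_{i+g}(v^j)$ if $v_a^j=1$, and strictly decreases it if $v_a^j=-1$. After reorienting coordinates, the sign patterns that give the value 0 therefore form an antichain. As in Erdős's Littlewood–Offord argument [Erd45], Sperner's theorem and (1) bound their probability by $(N'+1)^{-1/2}$. Lemma 2.2, with $\rho=1$ and $\theta>1/10$, bounds the average of this by $\sqrt{10/g}$.

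Whatever the first $i$ triples are, the expected number of elements of $Z$ beyond $i$ is thus at most
$$\sum_{g\ge1}(10/g)^{3/2}<100.$$
By Markov's inequality, there are 200 or more with probability at most $1/2$. Apply this at $i=0$, then at the 200th element of $Z$, then at the 400th, and so on. We get $\Pr[|Z|\ge400d]\le4^{-d}$. There are at most $3^d$ choices of $(v^1,v^2,v^3)$, so some $u$ has $|Z|<r$ for all of them.

Fix this $u$. Suppose that a set $A$ of more than $2^{5d/6}=2^{d-h/2}$ vectors agrees on $(Y_i)_{i\in I}$. For each $j$, more than $2^{h/2}$ members of $A$ coincide outside $B_j$. A Hamming ball of radius $h/10$ in $\{0,1\}^h$ has at most $2^{H(1/10)h}<2^{h/2}$ points. So two of these members differ by a $j$-wide vector $v^j$. For the resulting three vectors $I\subseteq Z$, contradicting $|Z|<r$. ∎

**Completing the proof.** Let $G(x)=\{3i+1:i\in[m]\}$ and consider an algorithm making at most $q$ queries. By Lemma 3.3, outcome $\omega$ has probability $p_\omega(s)$, a polynomial of degree at most $dD/250$. These polynomials are nonnegative and sum to 1 on $\{0,\ldots,L\}^d$.

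Define $P_\omega$ as in Lemma 3.4, using the distributions of Lemma 3.5. Since $H(1/250)<1/24$, for every $z$ we have
$$p_\omega(t+z_1,\ldots,t+z_d)\le2^{d/24}P_\omega(z)\le2^{d/12}\,\mathbb E_{z'}P_\omega(z').$$
By Lemma 3.6, a given outcome scores for at most a $2^{-d/6}$ fraction of the vectors $z$. The probability of scoring is therefore at most
$$2^{-d/6}\,2^{d/12}\sum_\omega\mathbb E_{z'}P_\omega(z')=2^{-d/12}=2^{-4S}.$$
Lemma 1.1 gives $T>qm/(2r)\in\Omega(n^2/S)$. The input uses at most $96S+1$ symbols. ∎

### 3.3 A quantum lower bound for $F_0^{\boxplus n}$ and $(F_0\bmod2)^{\boxplus n}$

We now hide the parities of linearly many frequencies at once. The next lemma, also proved in Appendix A, makes this possible within a core of linear length.

**Lemma 3.7.** *For every $D\ge2$ there is a distribution $\nu$ on $\{0,\ldots,D^2\}$ such that*

1. *$\nu(0)\ge1/200$ and the mean of $\nu$ is at most $200$;*
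2. *even and odd values each have probability $1/2$, and the conditional distributions $\nu_0$ and $\nu_1$ on them are $D$-matched.*

**The distribution of the core.** Set
$$m=\lfloor n/4000\rfloor,\qquad r=10S,\qquad D=\left\lfloor\sqrt{n/(4r)}\right\rfloor,\qquad q=\lfloor rD/20\rfloor.$$
For small $\delta$ we have $D\ge2$, $r\le m/400$ and $q\in\Omega(\sqrt{nS})$.

Draw $s_1,\ldots,s_m$ independently from $\nu$, and write $|s|$ for their sum. Let $\mathcal E$ be the event that $|s|\le n/4$ and at least $m/400$ of the $s_a$ are zero. Markov's inequality gives $\Pr[|s|>n/4]\le1/5$. With a Chernoff bound for the number of zeros, it follows that $\Pr[\mathcal E]\ge1/2$.

The core $w$ has some fixed length $N\ge n/2$. Whenever $|s|\le N$, it is a random arrangement of $s_a$ copies of each $a\in[m]$ and $N-|s|$ copies of $\#$. The hard distribution is obtained by conditioning on $\mathcal E$.

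**Parities of adaptively chosen frequencies.** The following lemma lets the algorithm choose which $r$ parities to predict. It also lets the prediction depend on all the other frequencies.

**Lemma 3.8.** *Consider a quantum algorithm making at most $q$ queries to an input with this core. Suppose that some of its outcomes $\omega$ are labelled with an $r$-element set $R=R_\omega\subseteq[m]$ and a function $g_\omega$ from vectors $s_{\bar R}=(s_a)_{a\notin R}$ to $\{0,1\}^R$. Under the hard distribution, the probability that the outcome is labelled and $s_R\bmod2=g_\omega(s_{\bar R})$ is at most $2^{-4S}$.*

*Proof.* Let $p_\omega(s)$ be the probability of $\omega$ when $|s|\le N$, and set $p_\omega(s)=0$ otherwise. Then $\sum_\omega p_\omega(s)\le1$ for every $s$. All expectations below are under the unconditioned product distribution $\nu^m$.

Fix a labelled $\omega$ and a vector $s_{\bar R}$ with sum at most $n/4$. Every $s_R\in\{0,\ldots,D^2\}^R$ then gives
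$$|s|\le n/4+rD^2\le n/2\le N.$$
By Lemma 3.3, on this whole box $p_\omega$ is a nonnegative polynomial in $s_R$ of degree at most $rD/10$.

Sampling $s_R$ amounts to choosing a uniform parity vector $z$ and then drawing $s_a\sim\nu_{z_a}$. Lemma 3.4, with $H(1/10)<1/2$, gives
$$\mathbb E_{s_R}\big[p_\omega(s)\,\mathbf 1[s_R\bmod2=g_\omega(s_{\bar R})]\big]=2^{-r}P(g_\omega(s_{\bar R}))\le2^{-r/2}\,\mathbb E_{s_R}\,p_\omega(s).$$
The event $\mathcal E$ implies that $s_{\bar R}$ has sum at most $n/4$. Averaging over $s_{\bar R}$ therefore yields
$$\mathbb E\big[p_\omega(s)\,\mathbf 1[\mathcal E]\,\mathbf 1[s_R\bmod2=g_\omega(s_{\bar R})]\big]\le2^{-r/2}\,\mathbb E\,p_\omega(s).$$
The expectation on the right is over the same distribution for every $\omega$, so no union bound over $R$ is needed. Summing over labelled outcomes gives at most $2^{-r/2}$. Dividing by $\Pr[\mathcal E]$ gives at most $2^{1-5S}\le2^{-4S}$. ∎

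*Proof of Theorem 3.2.* Take $N=n-2m$ and
$$x=(1\,\#\,2\,\#\cdots m\,\#)\ \ w\ \ (\#\,1\,\#\,2\cdots\#\,m)\ \ \#\cdots\#.$$
For $a\in[m]$, the window $W_{2a}$ contains the whole core. Outside the core it contains $\#$ and every element of $[m]$ except $a$. Hence
$$y_{2a}=m+1-\mathbf 1[s_a=0].$$

Let $G(x)=\{2a:s_a=0\}$, which has at least $m/400$ elements. Label an outcome if it assigns the value $m$ to at least $r$ outputs $y_{2a}$ with $a\in[m]$. For $F_0\bmod2$, use the value $m\bmod2$ instead. Let $R_\omega$ consist of the first $r$ such $a$, and let $g_\omega$ be identically zero.

If the algorithm scores, its outcome is labelled and $s_a=0$ for all $a\in R_\omega$. By Lemma 3.8 this has probability at most $2^{-4S}$. Lemma 1.1 now gives $T\in\Omega(qm/r)=\Omega(n^{3/2}/\sqrt S)$. ∎

## 4 Sorting and Order Statistics

In the sorting problem the input is $x\in[n]^n$, and output $y_j$ is its $j$th smallest entry. The outputs may be produced in any order, which may depend on the input and on measurement results.

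**Theorem 4.1.** *Let $\log n\le S\le\delta n$. Every quantum algorithm with time $T$ and space $S$ that sorts with probability $2^{-S}$ satisfies $T^2\cdot S\in\Omega(n^3)$.*

*Proof.* Use the parameters and the core of Section 3.3, with $N=n-m$. Write the core symbol $a$ as the number $2a-1$, and write $\#$ as $2m+1$. The input consists of the *markers* $2,4,\ldots,2m$ followed by the core. Marker $2a$ has rank $a+s_1+\cdots+s_a$. Let $G(x)$ be the set of these $m$ ranks.

Label an outcome if it assigns at least $r$ different markers to ranks. Choose $r$ such assignments, say $y_{j_i}=2a_i$ with $a_1<\cdots<a_r$, and put $R_\omega=\{a_1,\ldots,a_r\}$. If these assignments are correct, then
$$s_1+s_2+\cdots+s_{a_i}=j_i-a_i\qquad(i=1,\ldots,r).$$
Given $s_{\bar R}$, this is a triangular system with unit diagonal, so it has a unique integer solution $s_R$. Let $g_\omega(s_{\bar R})$ be that solution modulo 2.

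Scoring implies the event in Lemma 3.8, so Lemma 1.1 gives $T>qm/(2r)\in\Omega(n^{3/2}/\sqrt S)$. ∎

The proof works unchanged for any larger range of values, including $[n^2]$. Klauck's algorithm [Kla03] has $T\in O((n\log n)^{3/2}/\sqrt S)$ for $\log^3n\le S\le n/\log n$. So adaptive output order cannot save more than a polylogarithmic factor.

**Corollary 4.2.** *The bound of Theorem 4.1 also holds for computing the median of every window.*

*Proof.* We use the reduction of [BCM12]. Let $t=\lceil n/2\rceil$, and let $v$ be a sorting instance of length $t$, shifted to take values in $\{2,\ldots,t+1\}$. Precede $v$ by $n-t$ copies of $n$ and follow it by $n-1$ copies of 1.

For $i\le t$, the window $W_i$ contains all of $v$ and exactly $i-1$ ones. Its $t$th smallest entry is thus the $(t-i+1)$th smallest entry of $v$. A query to the long string can be simulated with two queries to $v$ and $O(\log n)$ extra qubits. Apply Theorem 4.1, decreasing $\delta$ if necessary. ∎

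## Appendix A: Proofs of Lemmas 3.5 and 3.7

For a finite set $J$ of integers and $s\in J$, define
$$\psi(s)=\prod_{s'\in J\setminus\{s\}}\frac1{s'-s}.$$
The signs of $\psi$ alternate along $J$, starting with $+$. Comparing leading coefficients in Lagrange's interpolation formula gives $\sum_s\psi(s)s^e=0$ for $0\le e\le|J|-2$. So the positive and negative parts of $\psi$ have equal mass, and after normalization they are $(|J|-1)$-matched.

*Proof of Lemma 3.5.* We work in the variable $\xi=2s-L$, since an affine change of variable preserves matching moments. The values $s=t$ and $s=t+1$ become $\xi=-1$ and $\xi=1$. Put $M=201$ and $\xi_j=M(2j-1)$, and take
$$J=\{\pm1,\pm\xi_1,\ldots,\pm\xi_D\}.$$
These are odd integers in $[-L,L]$, so they correspond to values $s\in\{0,\ldots,L\}$. We have
$$\frac1{|\psi(1)|}=2\prod_{j=1}^D(\xi_j^2-1)\le2M^{2D}\big((2D-1)!!\big)^2.$$
The points $\pm\xi_j$ are equally spaced at distance $2M$, so
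$$\frac1{|\psi(\xi_j)|}=(\xi_j^2-1)(2M)^{2D-1}(D-j)!\,(D+j-1)!\ge(\xi_j^2-1)M^{2D-1}(2D-2)!!\,(2D)!!.$$
By (1),
$$\frac{((2D-1)!!)^2}{(2D-2)!!\,(2D)!!}=2D\left(4^{-D}\binom{2D}D\right)^2\le1.$$
Consequently
$$\sum_{j=1}^D\frac{|\psi(\xi_j)|}{|\psi(1)|}\le\sum_{j=1}^D\frac{2M}{\xi_j^2-1}\le\frac4M\sum_{j\ge1}\frac1{(2j-1)^2}<\frac5M.$$

Since $\psi(-\xi)=-\psi(\xi)$, each sign class contains exactly one of $\pm1$ and exactly one of $\pm\xi_j$ for each $j$. Let $\nu_0$ be the normalized part containing $-1$, and let $\nu_1$ be the other. Each gives its point $\pm1$ probability at least $1/(1+5/201)>2^{-1/24}$. ∎

*Proof of Lemma 3.7.* Take $J=\{0,1,4,9,\ldots,D^2\}\cup\{2,3\}$, and let $\nu$ be proportional to $|\psi|$. Parities alternate along $J$, so $\psi$ is positive exactly at the even points. As $|J|=D+3$, this proves part 2.

For part 1, note that $1/\psi(0)=6(D!)^2$. For $1\le i\le D$,
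$$\frac1{|\psi(i^2)|}=|(i^2-2)(i^2-3)|\cdot\frac{(D-i)!\,(D+i)!}2,$$
and therefore
$$\frac{|\psi(i^2)|}{\psi(0)}\le\frac{12}{|(i^2-2)(i^2-3)|}.$$
This bound equals 6 for $i=1,2$ and is at most $24/i^4$ for $i\ge3$. For $c\in\{2,3\}$, the factors $j=1,2$ in the product below multiply to 2, so
$$\frac{c\,|\psi(c)|}{\psi(0)}=6\prod_{j=1}^D\frac{j^2}{|j^2-c|}\le12\prod_{j\ge3}\frac{j^2}{j^2-4}=72.$$
Adding up,
$$\frac1{\psi(0)}\sum_{s\in J}s\,|\psi(s)|\le6+72+72+24+\sum_{i\ge3}\frac{24}{i^2}\le184.$$
Thus $\psi(0)\le\sum_s|\psi(s)|\le185\,\psi(0)$. It follows that $\nu(0)\ge1/185$ and that $\nu$ has mean at most $184$. ∎
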